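\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Arb}{Arb}

\title{Trapezoidal property of the Alexander polynomial for links of bounded twist number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox conjectured that the absolute values of the coefficients of the Alexander polynomial of an alternating link form a trapezoidal sequence. This is known for special alternating links, for which the span $n$ of the polynomial equals the absolute value of the signature $\sigma$. We prove the conjecture for all alternating links for which $n-|\sigma|$ is large in terms of the twist number, or of the hyperbolic volume. For arbitrary alternating links we prove all of Fox's inequalities except for some central ones, whose number is bounded in terms of the twist number alone. The proofs combine a limit theorem, leading from non-special diagrams to Eulerian digraphs, with a coefficientwise inequality that holds at any two crossings of opposite signs. We derive the latter from grid homology.
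\end{abstract}

\maketitle

\section{Introduction}

A palindromic sequence $a_0,\ldots,a_n$ of positive numbers is \emph{trapezoidal} if
$$a_0<\cdots<a_k=\cdots=a_{n-k}>\cdots>a_n$$
for some $k\leq n/2$. Let $L$ be an oriented non-split alternating link, and write its Alexander polynomial as $\Delta_L(-t)\sim a_0+a_1t+\cdots+a_nt^n$. Fox's conjecture \cite{fox} predicts that the $a_i$ are trapezoidal.

For special alternating links this was proved by Hafner, M\'esz\'aros and Vidinas \cite{HMV}. K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP} gave another proof, by realizing $\Delta_L(-t)$ as the polynomial $f_A(t)$ of a flat vector arrangement. They asked whether every $f_A$ is trapezoidal, and whether flat arrangements can help with links that are not special. The first question is settled: every $f_A$ is trapezoidal and even log-concave, by Gao and Yuan \cite{GY1,GY2}; see also Setiabrata \cite{Se}.

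Much less is known beyond the special case. The conjecture holds for two-bridge links \cite{Ha}, for arborescent links as in \cite{Mu85}, for knots of genus at most four \cite{St}, for diagrammatic Murasugi sums of length at most two \cite{AJK,MSV,CFHKT}, for closed $3$-braids \cite{Sta}, and for weaving links \cite{DRSS}. The result closest to ours is due to Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK}, who treat diagrams in which a single coherent twist has at least about $n/2$ crossings.

In this paper we place no restriction on the shape of the diagram or on the relative lengths of its twists. (Twists and the twist number are defined in Section \ref{sec:twists}.) Our main result is the following.

\begin{maintheorem}\label{thm:A}
For every $\tau$ there is a constant $M$ such that the following hold for every connected oriented alternating diagram $D$ of twist number at most $\tau$.
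\begin{enumerate}
\item If $1\leq i\leq n/2-M$, then either $a_{i-1}<a_i$, or $a_{i-1}=a_i=\cdots=a_{n-i+1}$.
\item If $D$ has a positive coherent twist and a negative coherent twist, each with at least $M$ crossings, then $a_0,\ldots,a_n$ is trapezoidal.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:A} is proved in Section \ref{sec:main}. Its second part can be expressed by link invariants:

\begin{corollary*}
For every $V$ there is a constant $C$ such that Fox's conjecture holds for all hyperbolic alternating links of volume at most $V$ with $n-|\sigma|\geq C$.
\end{corollary*}

See Corollary \ref{cor:volume}. For a knot of genus $g$ the condition reads $2g-|\sigma|\geq C$. For slice knots and amphichiral knots it only asks that the genus be large.

The method answers the second question of \cite{KMP} in an asymptotic sense. As twists grow, the Alexander polynomial of any alternating diagram approaches a continuous version of the flat cographic polynomial of an Eulerian digraph. Such a limit cannot decide the inequalities near a plateau. There we need an exact statement, which holds for all alternating diagrams. Put $F_D=\sum_i a_iq^{n-2i}$, and $F_D=0$ if $D$ is disconnected. Let $D_c$ be the oriented smoothing of $D$ at the crossing $c$.

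\begin{maintheorem}\label{thm:B}
If $c$ and $c'$ are crossings of opposite signs in a connected oriented alternating diagram $D$, then
$$F_D-q^{-1}F_{D_c}-qF_{D_{c'}}+F_{D_{cc'}}$$
has nonnegative coefficients.
\end{maintheorem}

On its own, this gives an explicit criterion that extends the one of \cite{AJK}:

\begin{maintheorem}\label{thm:C}
If a connected oriented alternating diagram has coherent twists of opposite signs, with $m$ and $m'$ crossings, and $2m+m'\geq n+2$, then $a_0,\ldots,a_n$ is trapezoidal.
\end{maintheorem}

Both theorems are proved in Section \ref{sec:two}. We do not settle Fox's conjecture in full. The constant $M$ comes from a compactness argument and is not explicit, and up to $M$ central inequalities remain open when one of the two signs has no long coherent twist. Any proof of those must also answer the following question; see Remark \ref{rem:necessary}.

\begin{question*}
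Does Theorem \ref{thm:B} hold for two crossings of the same sign?
\end{question*}

\noindent\textbf{Roadmap of the paper.} Section \ref{sec:knot} collects what we need about Kauffman states and twists. In Section \ref{sec:expand} we study $F_D$ as a function of the twist lengths. Section \ref{sec:two} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}; it is the only place where Floer homology is used. In Section \ref{sec:euler} we analyze the functions attached to Eulerian digraphs, and in Section \ref{sec:limit} we obtain them as limits of Alexander polynomials. Section \ref{sec:main} assembles the proof of Theorem \ref{thm:A}.

\section{Knot theory background}\label{sec:knot}

Diagrams are oriented, alternating and connected unless we say otherwise. We write
$$\theta=q-q^{-1},\qquad [m]=(q^m-q^{-m})/\theta,\qquad \overline{P}(q)=P(q^{-1}),$$
and $\langle P\rangle_i$ for the coefficient of $q^i$ in $P$. By Crowell and Murasugi \cite{Cr,Mu58}, the degree $n$ of $F_D$ is the number of crossings, minus the number of Seifert circles, plus one. Also $\overline{F_D}=F_D$.

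\subsection{Fox's inequalities}
Let $F=\sum_{i=0}^n a_iq^{n-2i}$ be palindromic with $a_0>0$, and put $g_j=\langle\theta F\rangle_j$. Then $g_{n+1-2i}=a_i-a_{i-1}$ and $g_{-j}=-g_j$.

\begin{definition}
An \textbf{index} of $F$ is an integer $j$ with $0<j\leq n+1$ and $j\equiv n+1\pmod 2$. It is \textbf{good} if $g_j>0$, or if $g_i=0$ for all $|i|\leq j$. Otherwise it is \textbf{bad}.
\end{definition}

Thus the $a_i$ are trapezoidal exactly when all indices are good.

\begin{lemma}\label{lem:closure}
An index that is good for several polynomials of the same degree is good for their positive combinations. If $M\geq0$ and all indices $j\geq M$ are good for $F$, then all indices $j\geq M+1$ are good for $[2]F$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, $\langle\theta[2]F\rangle_j=g_{j-1}+g_{j+1}$, and both terms are nonnegative. Suppose that both vanish. As $g_{n+1}>0$, the number $j+1$ is then an index of $F$. It is good, so $g_i=0$ for $|i|\leq j+1$.
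\end{proof}

\subsection{Kauffman states}\label{sec:states}
Draw a crossing of sign $\varepsilon$ with both strands pointing upwards. Give the weight $q^{\varepsilon}$ to its top corner, $q^{-\varepsilon}$ to its bottom corner, and $1$ to its two \textbf{side} corners. Put stars in two faces that share an edge. A \textbf{state} places a marker in one corner of each crossing so that every unstarred face receives exactly one marker. Its weight is the product of the weights of the marked corners.

Because $D$ is alternating, we can checkerboard color its faces so that top and bottom corners are black at positive crossings and white at negative ones. Let $G$ and $G^*$ be the Tait graphs on the black and on the white faces. Both have as their edge set the set $E=E_+\sqcup E_-$ of crossings. We use three facts from \cite{Ka}.

\begin{enumerate}
\item[(K1)] States correspond bijectively to spanning trees $T$ of $G$. The crossings with black markers form $T$, those with white markers form the dual tree $E\setminus T$ of $G^*$, and each marker lies at the end of its edge farther from the star.
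\item[(K2)] For any choice of stars, $F_D$ is the sum of the weights of all states. (Kauffman's sum has signs. Nothing cancels for an alternating diagram, because its determinant is the number of spanning trees.)
\item[(K3)] The Clock Theorem: any two states of a connected projection are joined by a sequence of moves, each of which rotates two markers by a quarter turn.
\end{enumerate}

Direct each positive crossing, as an edge of $G$, and each negative crossing, as an edge of $G^*$, from its corner of weight $q$ to its corner of weight $q^{-1}$. The orientation of the boundary of a face reverses precisely at top and bottom corners, so these two kinds alternate. Hence $E_+$ is \textbf{balanced} in $G$: at every vertex its in-degree equals its out-degree. Likewise $E_-$ is balanced in $G^*$.

\subsection{Twists}\label{sec:twists}
A \textbf{twist} is a chain of crossings joined end to end by bigon faces. It is \textbf{coherent} if its two strands run in the same direction, and \textbf{reverse} otherwise. A single crossing counts as coherent. The \textbf{twist number} of $D$ is the least number of twists into which its crossings can be partitioned.

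For $m\in\Z_{\geq0}^E$, let $D(m)$ be obtained by replacing each crossing $e$ with a coherent twist of $m_e$ crossings of the same sign. Here $m_e=0$ means oriented smoothing. Put $F_m=F_{D(m)}$.

\begin{lemma}\label{lem:twist}
The polynomial $F_m$ is the state sum of $D$ in which the weights $q,q^{-1},1$ at each crossing $e$ are replaced by $q^{m_e},q^{-m_e},[m_e]$.
\end{lemma}

\begin{proof}
Let $m_e\geq1$. Exactly one marker of the twist lies outside its bigons, and it determines the others. If it lies at an end of the twist, the weight is $q^{\pm m_e}$. The $m_e$ positions along one side contribute $[m_e]$ in total. Smoothing $e$ contracts the edge joining its top and bottom faces. By (K1), the states of $D_e$ are therefore the states of $D$ whose marker at $e$ is at the top or the bottom. If this edge is a loop, there are no such states, and $D_e$ is disconnected.
\end{proof}

\begin{lemma}\label{lem:reverse}
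Suppose that $D$ has a reverse twist with at least three crossings. Then $F_D=F_{D'}+[2]F_{D''}$, where $D'$ has two crossings fewer in this twist, and $D''$ arises by smoothing one of its crossings and undoing the resulting kinks. Each nonzero summand has degree $n$.
\end{lemma}

\begin{proof}
Again one marker lies outside the bigons, which now occupy side corners. It has weight $1$ at the ends of the twist, and alternately $q$ and $q^{-1}$ along each flank. So two more crossings add $[2]$ to the total weight of each flank. Giving weight $1$ to the flanks and $0$ to the ends yields $F_{D''}$, as in the previous proof. The degrees follow by counting crossings and Seifert circles.
\end{proof}

\section{Dependence on the twist lengths}\label{sec:expand}

Each weight in Lemma \ref{lem:twist} is a $\mathbb Q(q)$-linear combination of $q^{m_e}$ and $q^{-m_e}$. For $A\subseteq E$ we may thus write
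$$F_m=\sum_{\eta\in\{+,-\}^A}F_m^\eta,$$
where $F_m^\eta$ is $\prod_{e\in A}q^{\eta_em_e}$ times a rational function that does not depend on $(m_e)_{e\in A}$. This expansion is unique. Hence it does not depend on the stars, and $\overline{F_m^\eta}=F_m^{-\eta}$. We often omit the subscript $m$.

Explicitly, $F^\eta$ is the state sum in which, at each $e\in A$, the corner of original weight $q^{\eta_e}$ gets $q^{\eta_em_e}$, the opposite corner gets $0$, and the sides get $\eta_eq^{\eta_em_e}/\theta$. In particular $\theta^{|A|}F^\eta$ is a Laurent polynomial, and all of its exponents are at least
\begin{equation}\label{eq:bound}
\sum_{e\in A}\eta_em_e-\sum_{e\notin A}m_e-|A|.
\end{equation}
For $A=\{e\}$, with $m-e$ denoting $m$ lowered by one at $e$, we have
\begin{equation}\label{eq:extract}
F_m-q^{-1}F_{m-e}=q^{-1}\theta F_m^+,\qquad F_m-qF_{m-e}=-q\,\theta F_m^-.
\end{equation}

Recall that a \textbf{bond} of a graph is a minimal nonempty edge cut.

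\begin{lemma}\label{lem:cut}
Let $K\subseteq A$ be a bond of $G$ contained in $E_+$, or a bond of $G^*$ contained in $E_-$, and let $S$ be one of its shores. If $\eta_e=+$ on the edges of $K$ leaving $S$, and $\eta_e=-$ on those entering $S$, then $F^\eta=0$.
\end{lemma}

\begin{proof}
Put a star in $S$. In any spanning tree, some edge of $K$ has its end farther from the star outside $S$. That corner has weight $0$.
\end{proof}

The next lemma is a form of the one-twist argument of \cite{AJK}. Let $D^c$ be the smoothing at $c$ that does not respect the orientation. It merges the two side faces of $c$. These faces are distinct, since otherwise some closed curve would meet the link in just two points, both in the same direction. So $D^c$ is connected.

\begin{lemma}\label{lem:one}
The projection $D^c$ has $F_D(1)-F_{D_c}(1)$ states. If a diagram has a coherent twist with $m$ crossings, then all of its indices $j>n+1-2m$ are good.
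\end{lemma}

\begin{proof}
Put the stars at the corner of $c$ of weight $q$ and at one side corner. The states whose marker at $c$ has weight $q^{-1}$ contribute $q^{-1}F_{D_c}$. The others are the states of $D^c$. This proves the first claim, and shows that $F_D-q^{-1}F_{D_c}$ has nonnegative coefficients. By (K3), applied to $D^c$, its exponents form a progression of difference $2$.

Now take $c$ in the given twist and put $P=\theta F^+$. By \eqref{eq:extract}, $P$ has the two properties just stated, and $\theta F=P-\overline P$. Moreover $P=q^m(F_1-q^{-1}F_0)$, where the subscripts give the length of the twist. So the exponents of $P$ are at least $2m-n-1$. For $j>n+1-2m$ we get $g_j=\langle P\rangle_j\geq0$. Note that $\langle P\rangle_{n+1}\geq a_0>0$. Thus if $\langle P\rangle_j=0$, then all exponents of $P$ exceed $j$, and $g_i=0$ for $|i|\leq j$.
\end{proof}

\section{Two crossings of opposite signs}\label{sec:two}

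For $A=\{c,c'\}$ put $Q=-\theta^2F^{+-}$. By \eqref{eq:extract},
\begin{equation}\label{eq:Q}
Q=F_m-q^{-1}F_{m-c}-qF_{m-c'}+F_{m-c-c'}.
\end{equation}
Up to signs, this is the Alexander polynomial of a singular link with two double points \cite{OSS09}. Lemma \ref{lem:one} handles one double point by placing the stars next to it, which cannot be done at two places at once. We therefore pass to homology, where the two conclusions can be combined. The exchange of markings and the generic weights used below are adapted from \cite{OS09} and \cite[Chapter 9]{OSS15}.

\subsection{Grid complexes with generic weights}
We follow \cite[Chapter 4]{OSS15}. Consider a toroidal grid diagram of size $N$ with markings $O_1,\ldots,O_N$ and a set $\mathbb X$ of $X$-markings. A rectangle from a grid state $\mathbf x$ to another has its SW and NE corners in $\mathbf x$. We grade grid states by $M_{\mathbb O}-M_{\mathbb X}$, where
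$$M_{\mathbb X}(\mathbf x)=\mathcal I(\mathbf x,\mathbf x)-\mathcal I(\mathbf x,\mathbb X)-\mathcal I(\mathbb X,\mathbf x)+\mathcal I(\mathbb X,\mathbb X)+1.$$
Here $\mathcal I$ counts the pairs in which the first point is southwest of the second. The Maslov grading $M_{\mathbb O}$ is defined in the same way.

\begin{theorem}[{\cite[Theorem 4.1]{OS03}, \cite{MOS}}]\label{thm:thin}
If the grid represents the link of a connected alternating diagram $D$, then its fully blocked homology over $\mathbb F_2$ has graded dimension $[2]^{N-1}F_D$. Each graded piece lies in a single Maslov degree.
\end{theorem}

Take an indeterminate $\omega_s$ for each square $s$, and let $\Bbbk$ be the field they generate over $\mathbb F_2$. For a union of squares $R$, put $\omega(R)=\prod_{s\subseteq R}\omega_s$. Let $C$ be the free $\Bbbk[U_2,\ldots,U_N]$-module on the grid states, with $\deg U_i=-2$, and put $U_1=0$. The differential counts empty rectangles $R$ containing no $X$, with coefficient $\omega(R)\prod_{O_i\in R}U_i$. The usual proof that $\partial^2=0$ applies, since it pairs decompositions of one and the same domain. Let $H$ be the homology of $C$, and $\widetilde H$ that of $\widetilde C=C/(U_2,\ldots,U_N)$.

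\begin{lemma}\label{lem:divide}
For grids as in Theorem \ref{thm:thin}, the graded dimensions of $\widetilde H$ and $H$ are $[2]^{N-1}F_D$ and $q^{N-1}F_D$. If a $\Bbbk[U_2,\ldots,U_N]$-linear chain map between two such complexes is injective, respectively surjective, on $\widetilde H$, then it is so on $H$.
\end{lemma}

\begin{proof}
Specializing the $\omega_s$ can only increase the dimension of homology, and it preserves the Euler characteristic of each graded piece. So the claim on $\widetilde H$ follows from Theorem \ref{thm:thin}.

Let an $X$ share its row with $O_i$ and its column with $O_k$. As in \cite[Lemma 4.6.9]{OSS15}, counting the rectangles that contain this $X$ and no other gives a null-homotopy of $\omega(\text{row})U_i+\omega(\text{column})U_k$. Hence the variables on the link component of $O_1$ are null-homotopic. Going around any other component shows that each of its variables $U_i$ is homotopic to $\lambda U_i$, where $\lambda$ is the weight of its rows divided by the weight of its columns. These two sets of squares differ, so $\lambda\neq1$. Thus every $U_i$ is null-homotopic.

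The homotopies descend to the quotients $C/(U_2,\ldots,U_k)$. If $H^{(k)}$ denotes their homology, we obtain natural exact sequences
$$0\to H^{(k-1)}\to H^{(k)}\to H^{(k-1)}\to0,$$
and each step multiplies the graded dimension by $1+q^{-2}$. So $H=H^{(1)}$ has the stated graded dimension, and it is naturally both a subspace and a quotient of $\widetilde H=H^{(N)}$.
\end{proof}

\subsection{Exchanging two markings}\label{sec:exchange}
After a planar isotopy, $D$ is the projection of a grid diagram in which a given negative crossing looks as follows. Two strands arrive from the west in adjacent rows, turn at $X$'s in the NE and SW squares of a $2\times2$ block, and leave to the north. Moving these $X$'s to the NW and SE squares smooths the crossing. For a positive crossing we use the reflected picture, with the strands arriving from the east. Then NW and SE give the crossing, while NE and SW give its smoothing. We can arrange this at two crossings simultaneously, in disjoint rows and columns. We also arrange that the horizontal line through the center of each block meets every component of the link.

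Let $p$ be the center of a block. Write $C=I\oplus J$, where $I$ is spanned by the grid states containing $p$ and $J$ by the others. A rectangle from $I$ to $J$ covers the NE or the SW square, and one from $J$ to $I$ covers the NW or the SE square. Any other rectangle contains equally many $X$'s in the two positions. So $I$ is a subcomplex in the position NE/SW, while $J$ is a subcomplex in the position NW/SE, and the induced differentials on $I$ and $J$ agree. Consequently, projection onto $J$ is a chain map
$$\phi\colon C(\text{NE/SW})\longrightarrow C(\text{NW/SE}),$$
whose kernel and cokernel are both $I$. On $J$, the exchange lowers $\mathcal I(\mathbb X,\mathbb X)$ by one and preserves the other terms of $M_{\mathbb X}$. Thus $\phi$ has degree $1$.

The key point is that $\phi$ goes from the smoothing to the crossing if the crossing is positive, and in the other direction if it is negative.

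\begin{lemma}\label{lem:rank}
Let $\widetilde I=I/(U_2,\ldots,U_N)$ belong to the block at a crossing $c$ of $D$. Then
$$\dim H_*(\widetilde I)\leq 2^{N-2}\bigl(F_D(1)-F_{D_c}(1)\bigr).$$
\end{lemma}

We use sutured Floer homology over $\mathbb F_2$. It is an invariant of a balanced sutured manifold $Y$, computed by any admissible diagram, and every diagram is admissible if $H_2(Y)=0$ \cite{Ju06}. If all unmarked regions are squares, then the differential counts empty rectangles \cite{SW,Ju08}. The second diagram in the proof is the Kauffman state diagram of \cite{OS03,OSS09}, with small extra circles as in \cite{BL}.

\begin{proof}
For each link component not passing through $c$, choose a square in which one of its vertical segments crosses a row of the block. Specialize $\omega_s$ to $0$ on the chosen squares and to $1$ elsewhere. It suffices to bound the homology of the resulting complex.

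This is the complex of the toroidal diagram obtained by erasing the two circles through $p$, marking the block once, and marking the chosen squares as well. That diagram describes a bipartite graph $\Gamma\subset S^3$, with a vertex for each of the $N-1$ rows and $N-1$ columns, and an edge for each marking. It computes the sutured Floer homology of the complement $Y$ of $\Gamma$, with one meridional suture on each edge.

The graph $\Gamma$ contains the link of $D^c$, along which row and column vertices alternate. Its remaining edges start at the vertex $u$ of the merged row, which lies on one arc of the smoothing. One of them crosses the merged face $R_0$ of $D^c$ to the other arc. The others form an unknotted cone beneath the diagram, and end on the components not passing through $c$. So $\Gamma$ is connected and $H_2(Y)=0$.

We give a second diagram for $Y$. Let $\Sigma$ be the boundary of a regular neighborhood $B$ of the projection of $D^c$. At each row vertex, push a short arc of the link out of $B$: into $R_0$ at $u$, and upwards elsewhere. Then $\Sigma$ meets each edge of $\Gamma$ once, and we puncture it at these points. We take the following curves.
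\begin{itemize}
\item The $\beta$-curves are a meridian of $B$ at each row vertex, and at each crossing the curve that bounds a disk separating the two strands. The latter passes once through each of the four corners.
\item The $\alpha$-curves are the boundaries of the faces other than $R_0$, and for each of the $N-2$ row vertices other than $u$, a small circle around the two feet of its arc.
\end{itemize}
The disks bounded by these curves miss $\Gamma$. They cut $B$ and its complement into balls, each meeting $\Gamma$ in an unknotted cone on one vertex. So this is a sutured diagram for $Y$.

Each small circle meets only its own meridian, in two points. The meridian at $u$ meets a single $\alpha$-curve, once, namely the boundary of a face $R_1$ adjacent to $R_0$. The rest of a generator is a Kauffman state of $D^c$ with stars in $R_0$ and $R_1$. By Lemma \ref{lem:one}, there are $2^{N-2}(F_D(1)-F_{D_c}(1))$ generators.
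\end{proof}

\subsection{Positivity and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Replacing both $c$ and $c'$ by coherent twists of length two does not change $Q=-\theta^2F^{+-}$. We may therefore assume that all four diagrams are connected. Exchanging $c$ and $c'$ replaces $Q$ by $\overline Q$, so we may take $c$ positive and $c'$ negative.

Let $C_{ab}$ be the four grid complexes, where $a=0$ means that $c$ is smoothed, and $b=0$ that $c'$ is. Section \ref{sec:exchange} gives chain maps $\phi\colon C_{0b}\to C_{1b}$ and $\psi\colon C_{a1}\to C_{a0}$ of degree $1$. They commute, being coordinate projections.

Consider the map $\widetilde H_{01}\to\widetilde H_{11}$ induced by $\phi$. The dimensions of its kernel and cokernel add up to the dimension of the homology of the mapping cone. By Lemmas \ref{lem:rank} and \ref{lem:divide}, this is at most
$$2\dim H_*(\widetilde I)\leq 2^{N-1}\bigl(F_D(1)-F_{D_c}(1)\bigr)=\dim\widetilde H_{11}-\dim\widetilde H_{01}.$$
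So the map is injective. In the same way, $\psi\colon\widetilde H_{11}\to\widetilde H_{10}$ is surjective. By Lemma \ref{lem:divide}, the complex
$$H_{01}\xrightarrow{\ (\phi,\psi)\ }H_{11}\oplus H_{00}\xrightarrow{\ \psi+\phi\ }H_{10}$$
has homology only in the middle. The graded dimension of that homology is
$$q^{N-1}\bigl(F_D+F_{D_{cc'}}-qF_{D_c}-q^{-1}F_{D_{c'}}\bigr)=q^{N-1}\overline Q.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:concave}
Let $m\in\Z_{>0}^E$, and let $A$ consist of two crossings of opposite signs. If $j$ is an index of $F_m$ and all exponents of $\theta^2F^{++}$ are at least $j$, then $j$ is good.
\end{corollary}

\begin{proof}
We have $\theta^2F=\theta^2F^{++}+\overline{\theta^2F^{++}}-Q-\overline Q$. For $|i|<j$ this gives
\begin{equation}\label{eq:concave}
g_{i+1}-g_{i-1}=\langle Q+\overline Q\rangle_i.
\end{equation}
The right side is nonnegative by \eqref{eq:Q} and Theorem \ref{thm:B}. Hence $g_{-j}\leq g_{-j+2}\leq\cdots\leq g_j=-g_{-j}$.
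\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let subscripts denote the lengths of the two twists. By \eqref{eq:extract},
$$\theta^2F^{++}=q^{m+m'}\bigl(F_{11}-q^{-1}F_{01}-q^{-1}F_{10}+q^{-2}F_{00}\bigr),$$
where $F_{11}$ has degree $n-m-m'+2$. So all exponents of $\theta^2F^{++}$ are at least $2m+2m'-n-2\geq n+2-2m$. Corollary \ref{cor:concave} covers the indices $j\leq n+1-2m$, and Lemma \ref{lem:one} covers the rest.
\end{proof}

\begin{example}
For the figure-eight knot, $F_D=q^2+3+q^{-2}$, $F_{D_c}=F_{D_{c'}}=[2]$ and $F_{D_{cc'}}=1$. Hence $Q=2$.
\end{example}

\begin{remark}\label{rem:necessary}
For any two crossings, lengthening the two twists multiplies $Q$ by a power of $q$. We can make both twists long while moving any chosen coefficient of $Q$ to $q^0$. By \eqref{eq:concave}, which does not use the signs, that coefficient is then $g_1$. So Fox's conjecture forces $Q$ to be nonnegative for all pairs of crossings.
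\end{remark}

\section{Functions arising from Eulerian digraphs}\label{sec:euler}

From now on $H$ denotes a connected Eulerian digraph, with loops allowed, and with edge lengths $\mu_e>0$. Let $\nu=\sum_e\mu_e$, and let $r$ be the number of edges outside a spanning tree. For $d>0$, let $\chi_d$ be one half of the indicator function of $[-d,d]$. Its Laplace transform is $\widehat\chi_d(s)=\int e^{sx}\chi_d(x)\,dx=\sinh(ds)/s$.

\begin{definition}\label{def:f}
Fix a root of $H$. Let $f_H$ be the measure on $\mathbb R$ with
$$\widehat f_H(s)=\sum_T\ \prod_{e\in T}e^{\pm s\mu_e}\prod_{e\notin T}\widehat\chi_{\mu_e}(s).$$
The sum is over spanning trees, and the sign is $+$ if $e$ points towards the root in $T$.
\end{definition}

For $r\geq2$ we identify $f_H$ with its density, which is of class $C^{r-2}$. For unit lengths, $\widehat f_H$ is, up to a standard factor, the Murasugi--Stoimenow polynomial \cite{MS} at $t=e^{-2s}$. That polynomial is the flat cographic case of $f_A$ in \cite{KMP}. We need strict monotonicity and concavity properties of $f_H$, which do not follow from log-concavity alone.

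\subsection{Expansion into boxes}
Call $\chi_{d_1}*\cdots*\chi_{d_r}$ a \textbf{box}. The next lemma is a continuous version of the box-positivity of \cite{KMP}. Its proof is the classical cycle expansion of the stationary current of a Markov chain; see \cite{Sch}.

\begin{lemma}\label{lem:boxes}
The measure $f_H$ does not depend on the root, and it is a positive combination of boxes with $r$ factors. If $H$ can be contracted to a point by successively contracting directed cycles of lengths $d_1,\ldots,d_r$, then the corresponding box occurs in this combination.
\end{lemma}

\begin{proof}
Replace each edge $e$ by a forward arc of weight $e^{s\mu_e}/\widehat\chi_{\mu_e}$ and a backward arc of weight $e^{-s\mu_e}/\widehat\chi_{\mu_e}$. The two weights differ by $2s$, so the weighted Laplacian has zero row sums and zero column sums. By the Matrix-Tree Theorem, the total weight $\Arb(H)$ of the trees directed to a root is the same for all roots. It equals $\widehat f_H/\prod_e\widehat\chi_{\mu_e}$.

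Adding an arc to a tree directed to the tail of that arc produces a directed cycle through the arc, together with a forest directed to the cycle. Do this for both arcs of $e$ and subtract. The cycle formed by these two arcs cancels, and we get
$$2s\,\widehat f_H=\sum_{Z\ni e}2\sinh(s\,d_{Z,e})\,\widehat f_{H/Z}.$$
Here $Z$ runs over the cycles of the underlying graph, and $d_{Z,e}$ is the signed length of $Z$ when it is traversed in the direction of $e$. Put $d_Z=|d_{Z,e}|$. Multiplying by $\mu_e$ and summing over $e$ gives
$$\nu f_H=\sum_{Z:\ d_Z>0}d_Z\;\chi_{d_Z}*f_{H/Z}.$$
Each $H/Z$ is Eulerian, so the lemma follows by induction on $r$.
\end{proof}

We call a list of positive numbers \textbf{polygonal} if each is smaller than the sum of the others.

\begin{lemma}\label{lem:polygon}
Let $b=\chi_{d_1}*\cdots*\chi_{d_r}$ with $r\geq3$. Then $b$ is even and nonincreasing on $[0,\infty)$. If $(d_1,\ldots,d_r,u)$ is polygonal, then $b'(u)<0$. If $r\geq4$ and $(d_1,\ldots,d_r)$ is polygonal, then $b''(0)<0$.
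\end{lemma}

\begin{proof}
We have $\chi_d*\chi_{d'}=\frac12\int_{|d-d'|}^{d+d'}\chi_u\,du$. Hence $b=\int_0^\infty\rho_r(u)\chi_u\,du$, where $\rho_2$ is one half of the indicator function of $[\,|d_1-d_2|,d_1+d_2]$, and
$$\rho_k(u)=\frac12\int_{|u-d_k|}^{u+d_k}\rho_{k-1}(v)\,dv.$$
Thus $-2b'=\rho_r\geq0$ on $(0,\infty)$. Put $u_1=d_1$ and $u_r=u$. Up to a positive factor, $\rho_r(u)$ is the volume of the set of $(u_2,\ldots,u_{r-1})$ for which every $(u_{k-1},d_k,u_k)$ satisfies the triangle inequalities. A polygonal list is the list of sides of a strictly convex polygon, and the diagonals from one vertex give an interior point of this set. Finally, for $r\geq4$ the function $\rho_{r-1}$ is continuous, and $-2b''(0)=\rho_{r-1}(d_r)$.
\end{proof}

\subsection{Strictness}
Call $H$ \textbf{exceptional} if it arises from a directed cycle with at least two vertices by replacing each edge with two parallel edges of equal length and the same direction.

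\begin{proposition}\label{prop:strict}
Suppose that $H$ has no bond of size two, that $\nu>0$, and that $\mu_e<\nu/2$ for all $e$. Then $r\geq3$ and $f_H'<0$ on $(0,\nu)$. If moreover $r\geq4$ and $H$ is not exceptional, then $f_H''(0)<0$.
\end{proposition}

\begin{proof}
Cuts of an Eulerian digraph have even size. So all nonempty cuts of $H$, and of its contractions, have at least four edges. Contract a shortest directed cycle repeatedly, and let $d_1,\ldots,d_r$ be the lengths of these cycles. Their sum is $\nu$. At each step, either there is a loop, of length less than $\nu/2$, or all out-degrees are at least two, and there are two edge-disjoint directed cycles. Hence $d_1\leq\nu/2$, and $d_k<\nu/2$ for $k\geq2$. It follows that $r\geq3$, and that $(d_1,\ldots,d_r,u)$ is polygonal for $0<u<\nu$. By Lemmas \ref{lem:boxes} and \ref{lem:polygon}, it only remains to show that $H$ is exceptional if $d_1=\nu/2$.

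In that case there are no loops, and every directed cycle has length at least $\nu/2$. The complement of a directed cycle is balanced and meets every vertex, so it is a single Hamiltonian cycle of length $\nu/2$. Applying this to the complement, we see that all directed cycles are Hamiltonian of length $\nu/2$. Fix one of them, $Z$. Any other edge forms a directed cycle with a path in $Z$. So it is parallel to an edge of $Z$, with the same direction and length.
\end{proof}

\section{The Alexander polynomial in the limit of long twists}\label{sec:limit}

Fix a diagram $D$ and its stars. Consider a sequence of vectors $m\in\Z_{>0}^E$ such that
$$\Lambda=\max_em_e\to\infty\qquad\text{and}\qquad m/\Lambda\to\mu.$$
Call $e$ \textbf{long} if $\mu_e>0$, and \textbf{short} otherwise. The lengths of short twists need not be bounded. Let $\cL=\cL_+\sqcup\cL_-$ be the set of long crossings, split by sign, and put
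$$H_+=G/(E\setminus\cL_+),\qquad H_-=G^*/(E\setminus\cL_-).$$
These are Eulerian digraphs, because $E_+$ and $E_-$ are balanced. Let $H$ be their one-point union at the images of the stars, with lengths $\mu_e$. Every bond of $H$ is a bond of $G$ inside $\cL_+$, or of $G^*$ inside $\cL_-$. The degree $n$ of $F_m$ satisfies $n/\Lambda\to\nu$.

\begin{proposition}\label{prop:limit}
Let $k\in\{1,2\}$ and $r\geq k+2$. There are numbers $W=W(m)>0$ such that, uniformly in $i\equiv n+k\pmod2$,
$$\langle\theta^kF_m\rangle_i=W\Lambda^{r-k-1}\Bigl(2(-2)^kf_H^{(k)}(i/\Lambda)+o(1)\Bigr).$$
\end{proposition}

\begin{proof}
The state of a spanning tree $T$ of $G$ has its side markers at $\Sd(T)=(E_+\setminus T)\cup(E_-\cap T)$. By Lemma \ref{lem:twist}, it contributes a power of $q$ times $\prod_{e\in\Sd(T)}[m_e]$. Call $T$ \emph{extremal} if $T\setminus\cL_+$ is a maximal forest in $E\setminus\cL_+$, and $T\cap\cL_-$ is a maximal forest in $\cL_-$.

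\emph{Extremal trees.} Such a tree amounts to three independent choices: the spanning tree $T\cap\cL_+$ of $H_+$, the spanning tree $\cL_-\setminus T$ of $H_-$, and the maximal forest $T_0=T\setminus\cL$ of $(G-\cL_+)/\cL_-$. The first two form a spanning tree $T_H=\cL\setminus\Sd(T)$ of $H$. It is obtained from $T$ and its dual tree by contracting all other edges, which preserves the direction to the stars. So $T$ contributes
$$R\cdot\prod_{e\in T_H}q^{\pm m_e}\prod_{e\in\cL\setminus T_H}[m_e],$$
with the signs of Definition \ref{def:f}. Here $R$ has nonnegative coefficients, its exponents are $o(\Lambda)$, and $R(1)=\prod_{e\in\Sd(T)\setminus\cL}m_e$ depends only on $T_0$. Let $W$ be the sum of these values over all $T_0$.

Use $\theta[m_e]=q^{m_e}-q^{-m_e}$ on $k$ of the $r$ long factors. This corresponds to $-2\chi_d'=\delta_d-\delta_{-d}$. The product of the other $r-k\geq2$ factors has coefficients $2\Lambda^{r-k-1}(b(i/\Lambda)+o(1))$, uniformly in $i$ of the right parity, where $b$ is the corresponding box. For two factors this is a count of integers in an intersection of two intervals, and for more factors it follows by Riemann sums. Since $b$ is uniformly continuous, multiplying by $R$ has the effect of multiplying by $R(1)$. Summing over the extremal trees gives the asserted main term.

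\emph{Other trees.} If $T$ is not extremal, a single exchange either replaces an edge of $T\cap\cL_+$ by an edge outside $\cL_+$, or brings in an edge of $\cL_-$ in place of an edge outside $\cL_-$. In both cases $\Sd(T)$ gains a long crossing and loses at most one crossing, which is short. Repeating this, we reach an extremal tree $T'$, which has $r$ long side crossings. Let $A'$ be the set of its short side crossings, so that $\prod_{e\in A'}m_e\leq W$. Then $B=\Sd(T)\setminus A'$ has at most $r$ elements, and at most $r-1$ of them are long.

A product of $\theta^k$ with at most $k+1$ factors $[m_e]$ has coefficients of absolute value at most $2^k$. Apply this to the $k+1$ largest elements of $B$, or to all of $B$ if it is smaller. At most $r-k-1$ elements of $B$ remain, and if exactly that many remain, one of them is short. As $r-k-1\geq1$, the product of their lengths is $o(\Lambda^{r-k-1})$. Hence $T$ contributes $o(W\Lambda^{r-k-1})$ to every coefficient of $\theta^kF_m$.
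\end{proof}

\section{Fox's inequalities for bounded twist number}\label{sec:main}

\subsection{Twisting a fixed diagram}
Let $m\in\Z_{>0}^E$, and let $j$ be an index of $F_m$. We call $(m,j)$ \textbf{$M$-large} if $j\geq M$, or if there are crossings $e\in E_+$ and $e'\in E_-$ with $m_e,m_{e'}\geq M$.

\begin{theorem}\label{thm:template}
For every diagram $D$ there is an $M$ such that $j$ is good for $F_m$ whenever $(m,j)$ is $M$-large.
\end{theorem}

\begin{proof}
Suppose not. For every $M$, choose an $M$-large pair $(m,j)$ with $j$ bad, so that $\sum m_e$ is minimal and, subject to this, $\sum m_e^2$ is maximal. Then $\Lambda\to\infty$ as $M\to\infty$. Pass to a subsequence along which $m/\Lambda\to\mu$ and $j/\Lambda\to u$, and $m_c=\Lambda$ for a fixed crossing $c$. We use the notation of Section \ref{sec:limit}. Note that $\mu_c=1$ is the largest length.

\emph{Step 1: $H$ has no bond of size two.} The two edges of such a bond cross it in opposite directions. By Lemma \ref{lem:cut}, $F^{+-}=F^{-+}=0$ for this pair, so $F_m$ depends only on the sum of their two lengths. Moving a crossing from the shorter twist to the longer one preserves $M$-largeness and increases $\sum m_e^2$, a contradiction.

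\emph{Step 2: $u=0$.} Lemma \ref{lem:one} gives $j\leq n+1-2\Lambda$, so $0\leq u\leq\nu-2$. In particular $\nu\geq2$ and $|\cL|\geq2$. If $u>0$, then $\nu>2$, and Proposition \ref{prop:strict} gives $r\geq3$ and $f_H'(u)<0$. By Proposition \ref{prop:limit} with $k=1$, eventually $g_j>0$, a contradiction. Hence $j=o(\Lambda)$.

\emph{Step 3: heavy pairs.} Call a pair $\{e,e'\}\subseteq\cL$ \emph{heavy} if, for some $\epsilon>0$, all exponents of its polynomial $\theta^2F^{++}$ are eventually at least $\epsilon\Lambda$. By \eqref{eq:bound}, this holds when $\mu_e+\mu_{e'}>\nu/2$. We claim:
\begin{enumerate}
\item[(a)] no heavy pair has opposite signs;
\item[(b)] if all long crossings have the same sign, then there is no heavy pair.
\end{enumerate}
Part (a) follows from Corollary \ref{cor:concave}. For (b), let $\{e,e'\}$ be heavy, and shorten both twists by one. This does not change $F^{+-}$ or $F^{-+}$, so
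$$\theta\,(F_m-F_{m-e-e'})=q^{-1}\theta^2F_m^{++}-q\,\overline{\theta^2F_m^{++}}.$$
Eventually the right side has no exponent in $[-j,j]$. So $j$ is a bad index of $F_{m-e-e'}$ as well. The new pair is still $M$-large. This is clear if $j\geq M$. Otherwise a crossing of the other sign, necessarily short, has length at least $M$, and the shortened twists are eventually longer than all short ones. This contradicts minimality.

\emph{Step 4: the degenerate cases.} Suppose that $\nu=2$ or $|\cL|\leq3$. Then $1+\mu_e>\nu/2$ for every $e\in\cL\setminus\{c\}$, so $\{c,e\}$ is heavy. Choosing $e$ of the sign opposite to $c$ if possible, we contradict (a) or (b). Thus $\nu>2$ and $|\cL|\geq4$.

Suppose that $H$ is exceptional. Any two of its edges lie on a common cycle, so all long crossings have the same sign. Let $\{e,e'\}$ be one of the parallel pairs, and expand its $F^{++}$ as the sum of the $F^\eta$ with $\eta\in\{+,-\}^{\cL}$ and $\eta_e=\eta_{e'}=+$. Any other parallel pair forms a bond with $\{e,e'\}$, and crosses it in the opposite direction. By Lemma \ref{lem:cut}, $F^\eta=0$ if $\eta$ is negative on both edges of that pair. Every remaining $\eta$ has $\sum_{x\in\cL}\eta_x\mu_x\geq2\mu_e$. By \eqref{eq:bound}, all exponents of $\theta^{|\cL|}F^{++}$, and hence of $\theta^2F^{++}$, are at least $(2\mu_e-o(1))\Lambda$.This contradicts (b). Thus $H$ is not exceptional.

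Suppose that $r\leq3$, and let $v$ be the number of vertices of $H$. Then $4\leq|\cL|\leq v+2$, so $v\geq2$. By Step 1 there are at least $2v$ edges that are not loops. So $H$ consists of two vertices joined by four edges. Since $H$ is not exceptional, their lengths are not all equal. The two longest edges then form a heavy pair, contradicting (b). Thus $r\geq4$.

\emph{Step 5: conclusion.} Proposition \ref{prop:strict} now gives $f_H''(0)<0$. By Proposition \ref{prop:limit} with $k=2$, eventually
$$g_{i-1}-g_{i+1}=\langle\theta^2F_m\rangle_i<0\qquad\text{for all } |i|<j \text{ with } i\equiv n \pmod 2.$$
Hence $g_j>g_{-j}=-g_j$. So $j$ is good, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Partition the crossings of $D$ into at most $\tau$ twists, and apply Lemma \ref{lem:reverse} until every reverse twist has at most two crossings. This writes $F_D$ as a sum of polynomials $[2]^sF_{D'(m)}$ of degree $n$. Here $s\leq\tau$, the diagram $D'$ is connected and alternating with at most $2\tau$ crossings, and the entries of $m$ are positive. The lengths of the coherent twists of the partition occur among these entries, at crossings of the same signs.

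There are finitely many possible $D'$. Let $M_0\geq2$ be an upper bound for their constants in Theorem \ref{thm:template}. By Lemma \ref{lem:closure}, every index $j\geq M_0+\tau$ is good for $F_D$. Also, every index is good if the partition contains coherent twists of both signs with at least $M_0$ crossings each. We may arrange that the two twists in (2) belong to the partition, at the cost of increasing $\tau$ by a bounded amount. Taking $j=n+1-2i$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor:volume}
For every $\tau$ there is a constant $C$ such that Fox's conjecture holds for all links that have a connected alternating diagram of twist number at most $\tau$ and satisfy $n-|\sigma|\geq C$. The same is true for hyperbolic alternating links, with a bound on the volume in place of the bound on the twist number.
\end{corollary}

\begin{proof}
In the Seifert graph of an alternating diagram, all edges of a block have the same sign. Let $b_+$ and $b_-$ be the cycle ranks of its positive and negative parts. Then $n=b_++b_-$ and $|\sigma|=|b_+-b_-|$ \cite{Mu65,Tr}. Hence $n-|\sigma|=2\min(b_+,b_-)$.

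Partition the crossings into at most $\tau$ twists. A reverse twist is a path through vertices of degree two in the Seifert graph. So deleting all coherent twists and one edge of each reverse twist leaves a forest. Let $M\geq2$ be as in Theorem \ref{thm:A}. If $b_\pm\geq\tau M$, there is therefore a coherent twist of sign $\pm$ with at least $M$ crossings, and we can take $C=2\tau M$.

Finally, a hyperbolic alternating link has a prime alternating diagram \cite{Me}. By Lackenby \cite[Theorem 1]{La}, if such a diagram has twist number $\tau$, then the volume is at least $v_3(\tau-2)/2$, where $v_3$ is the volume of the regular ideal tetrahedron.
\end{proof}

\end{document}
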